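\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\hdim}{\dim_H}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\lm}{\mathcal L}
\newcommand{\rc}{\mathcal R}
\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\ce}{\mathcal E}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cw}{\mathcal W}
\newcommand{\bg}{\mathbf g}
\newcommand{\ba}{\mathbf a}

\begin{document}
\title[Recurrence for non-conformal expanding maps]{Hausdorff dimension of recurrence sets for non-conformal expanding maps on $\T^d$}
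\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a $C^2$ expanding map of $\T^d$, not assumed to be linear or conformal. We study the set of points $x$ such that $T^nx$ lies within distance $\psi(n)$ of $x$, or of a prescribed point $z_n$, for infinitely many $n$. Let $\tau$ be the lower exponential order of $1/\psi$ and let $P$ be the singular value pressure of $T$. We prove that for almost every expanding map, simultaneously for all $\psi$ and all targets, the Hausdorff dimension of this set is the root of the equation $P(s)=s\tau$. For small $\tau$ we prove the same formula for every map that satisfies an explicit inequality between two Lyapunov exponents. This inequality defines an open and dense set of expanding maps, and the constant in it is optimal.
\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a transformation of a separable metric space $X$ preserving a Borel probability measure $\mu$. By Poincar\'e's theorem, $\mu$-almost every orbit comes back arbitrarily close to its initial point. Boshernitzan \cite{Bos} attached a rate to this statement: if the $\alpha$-dimensional Hausdorff measure is $\sigma$-finite on $X$, then $\liminf_n n^{1/\alpha}\dist(T^nx,x)<\infty$ almost everywhere. Prescribing the rate by a function $\psi\colon\N\to(0,1]$ leads to the recurrence set
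\[
\rc(T,\psi):=\{x\in X:\dist(T^nx,x)<\psi(n)\text{ for infinitely many }n\in\N\}.
\]
The two basic problems are to find its measure and its Hausdorff dimension.

For the measure, zero-one laws are known for large classes of expanding systems \cite{HLSW,KKP,KZ}. In particular, He and Liao \cite{HL} proved such a law for exponentially mixing piecewise expanding maps of $[0,1]^d$, which need be neither linear nor conformal.

For the dimension, the known results are much more restrictive. They are expressed through
\[
\tau(\psi):=\liminf_{n\to\infty}\frac{-\log\psi(n)}{n}\in[0,\infty].
\]
In conformal systems the dimension is the root of a Bowen equation; see Tan and Wang \cite{TW} and Seuret and Wang \cite{SW}. Without conformality, formulae have been found for linear maps, for instance by Hu and Persson \cite{HP} on $\T^2$ and by He and Liao for diagonal matrices. For balls, the latter result reads as follows.

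\begin{thm}[{\cite[Theorem 1.7]{HL}}]\label{t:HL}
Let $T=\mathrm{diag}(\beta_1,\dots,\beta_d)$ act modulo one on $[0,1]^d$, and suppose that $l_i=\log|\beta_i|$ satisfy $0<l_1\le\dots\le l_d$. For $\psi(n)=e^{-\tau n}$,
\[
\hdim\rc(T,\psi)=\min_{1\le i\le d}\frac{i\,l_i+\sum_{k>i}\min\{l_k,l_i+\tau\}}{l_i+\tau}.
\]
\end{thm}

The situation is the same for the \emph{shrinking target problem} of Hill and Velani \cite{HV95}, in which $T^nx$ is compared with a prescribed point instead of $x$. Hill and Velani found a pressure formula for expanding rational maps \cite{HV97} and then turned to integer matrices \cite{HV99}; see \cite{LLVZ,HPWZ,YW} for later work on matrices. Koivusalo and Ram\'irez \cite{KR} and B\'ar\'any and Troscheit \cite{BT} treated symbolic targets on typical self-affine sets. We refer to the recent survey \cite{HHL} for a fuller account. To our knowledge, no dimension formula has been established, in either problem, for a general class of expanding maps that are both non-linear and non-conformal. The purpose of this paper is to prove one.

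We first fix the setting. Let $d\ge2$, give $\T^d=\R^d/\Z^d$ the Euclidean metric, and write $\lm$ for Lebesgue measure. We call $T\colon\T^d\to\T^d$ \emph{expanding} if it is $C^2$ and $|D_xTv|>|v|$ for all $x$ and all $v\ne0$. Let $\bg=\{g_n\}$ be a sequence of maps $\T^d\to\T^d$ with a common Lipschitz constant. As in \cite{KZ,YW}, we treat both problems at once by considering
\[
W(T,\bg,\psi):=\{x\in\T^d:\dist(T^nx,g_n(x))<\psi(n)\text{ for infinitely many }n\in\N\}.
\]
This is $\rc(T,\psi)$ if every $g_n$ is the identity, and a shrinking target set if every $g_n$ is constant.

For an invertible matrix $A$ with singular values $\alpha_1\ge\dots\ge\alpha_d$, Falconer's singular value function \cite{Fal88} is $\varphi^s(A)=\alpha_1\cdots\alpha_k\alpha_{k+1}^{s-k}$ for $k\le s\le k+1\le d$. The \emph{singular value pressure} of $T$ is
\[
P_T(s):=\lim_{n\to\infty}\frac1n\log\max_{y\in\T^d}\sum_{x\in T^{-n}y}\varphi^s\big((D_xT^n)^{-1}\big),\qquad 0\le s\le d.
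\]
It decreases strictly and continuously from $\log\deg T$ to $0$. Hence, for $0\le\tau<\infty$, the equation
\[
P_T(s)=s\tau
\]
has a unique root $s_T(\tau)\in(0,d]$, which is continuous in $\tau$. We put $s_T(\infty)=0$.

\begin{defn}
The \emph{pressure formula holds for $T$ at the rate $\tau$} if
\[
\hdim W(T,\bg,\psi)=s_T(\tau)
\]
for every sequence $\bg$ as above and every $\psi$ with $\tau(\psi)=\tau$.
\end{defn}

The formula can fail, as Remark \ref{r:sharp} below shows. Our first theorem says that such maps are exceptional. Fix an integer $R\ge2$, an integer $j_0\ge3$, and a smooth function $\chi\colon\R^d\to[0,1]$ equal to $1$ on $[-2,2]^d$ and supported in $[-3,3]^d$. Let $\Gamma_j=2^{-j}\Z^d/\Z^d$. For a $C^R$ map $T\colon\T^d\to\T^d$ define
\begin{equation}\label{eq:random}
T_\omega(x):=T(x)+\sum_{j\ge j_0}2^{-(R+1)j}\sum_{v\in\Gamma_j}\chi\big(2^j(x-v)\big)\,\omega_{j,v},
\end{equation}
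where the $\omega_{j,v}$ are independent and uniformly distributed in $[-1,1]^d$. The series converges in $C^R$, and its $C^R$ norm is small if $j_0$ is large.

\begin{thm}\label{t:ae}
Let $T$ be any $C^R$ map of $\T^d$. For almost every $\omega$ such that $T_\omega$ is expanding, the pressure formula holds for $T_\omega$ at every rate $\tau\in[0,\infty]$.
\end{thm}

Thus the formula is prevalent among $C^R$ expanding maps, in the sense of \cite{HSY}. The null set of $\omega$ does not depend on $\psi$ or on the targets.

Our second theorem concerns individual maps. An expanding map has a unique absolutely continuous invariant probability measure $\mu$, with a positive Lipschitz density $h$. Let $\lambda(T)=\lim_n\frac1n\int\log\|D_xT^n\|\dif\mu$ be its top Lyapunov exponent, and let
\[
\lambda_*(T):=\lim_{n\to\infty}\frac1n\min_{y\in\T^d,\,|\xi|=1}\ \sum_{x\in T^{-n}y}\frac{h(x)}{h(y)\,|\det D_xT^n|}\log\big|(D_xT^n)^{\top}\xi\big|.
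\]
The limit exists by superadditivity, and $0<\lambda_*(T)\le\lambda(T)$. The number $\lambda_*(T)$ is the slowest mean growth rate of a covector along a random backward orbit.

\begin{thm}\label{t:slow}
Let $T$ be an expanding map such that
\begin{equation}\label{eq:cond}
\lambda_*(T)>\Big(1-\frac1d\Big)\lambda(T).
\end{equation}
Then there is $\tau_0>0$ such that the pressure formula holds for $T$ at every rate $\tau<\tau_0$.
\end{thm}

\begin{thm}\label{t:dense}
For $2\le R\le\infty$, condition \eqref{eq:cond} defines an open and dense subset of the space of $C^R$ expanding maps of $\T^d$. Moreover, $\lambda_*(T)=\lambda(T)$ whenever $DT$ preserves no continuous subbundle of dimension between $1$ and $d-1$.
\end{thm}

\begin{rem}\label{r:sharp}
The constant in \eqref{eq:cond} cannot be lowered. Let $T=\mathrm{diag}(k,\dots,k,l)$ with integers $2\le k\le l$, so that $\lambda_*=\log k$ and $\lambda=\log l$. For small $\tau$ we have $s_T(\tau)=d-d\tau/(\log l+\tau)$. On the other hand, projecting to the first $d-1$ coordinates gives
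\[
\hdim\rc(T,\psi)\le d-\frac{(d-1)\tau}{\log k+\tau}.
\]
If $\lambda_*<(1-1/d)\lambda$, this is less than $s_T(\tau)$ for all small $\tau>0$.
\end{rem}

\begin{rem}\label{r:ex}
On $\T^2$, Theorem \ref{t:slow} applies to every expanding map having a periodic point with non-real eigenvalues. It also applies to
\[
T(x_1,x_2)=(2x_1+\varepsilon\sin2\pi x_2,\ 5x_2),\qquad 0<|\varepsilon|\le1/10;
\]
see Section \ref{s:example}. For these maps $\hdim\rc(T,\psi)=2\log5/(\log5+\tau)$ when $\tau=\tau(\psi)$ is small. For $\varepsilon=0$ the dimension is strictly smaller.
\end{rem}

\begin{rem}
For every expanding map, $s_T(\tau)$ is an upper bound at all rates (Proposition \ref{p:upper}), and the formula holds when $\tau\ge\log\max\|DT\|$ (Proposition \ref{p:fast}). So on an open and dense set of maps the formula can fail only for $\tau$ in a compact subinterval of $(0,\infty)$. We do not know a checkable condition that covers these intermediate rates. We also do not treat the rectangular targets of \cite{HL}.
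\end{rem}

\begin{rem}
Singular value pressures are central in the dimension theory of non-conformal repellers \cite{Zh,CPZ,FS,LPTX}. Here the repeller is the whole torus, and the difficulty is of a different kind. At time $n$ the set consists of $(\deg T)^n$ thin curved ellipsoids, and we must know how they are placed at scales finer than the cylinders containing them.

For Theorem \ref{t:ae} we combine a non-linear form of Falconer's transversality lemma \cite{Fal88} with localized perturbations in the spirit of Tsujii \cite{Tsu}. Uniformity in the target comes from conditional independence, much as in \cite{SS}. For Theorem \ref{t:slow} we show that a mean-zero observable composed with $T^n$ has almost no energy at frequencies well below $e^{\lambda_*n}$. The symbol computation behind this is known from \cite{Fau}, and from the work of DeWitt and Dolgopyat \cite{DD} on random diffeomorphisms that are coexpanding on average.
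\end{rem}

The paper is organized as follows. Section \ref{s:general} contains the upper bound and a criterion for the lower bound. Theorems \ref{t:ae}, \ref{t:slow} and \ref{t:dense} are proved in Sections \ref{s:ae}, \ref{s:slow} and \ref{s:dense}, respectively.

\section{The upper bound and a criterion for the lower bound}\label{s:general}

\subsection{Inverse branches}
Throughout, $C$ and $c$ are positive constants that may change from line to line. They never depend on $n$, or on words, points and radii. Balls $B(x,r)$ are open.

Let $T$ be expanding, with $e^a|v|\le|D_xTv|\le e^b|v|$ and $a>0$. A lift $\tilde T$ is a diffeomorphism of $\R^d$ with $\tilde T(x+k)=\tilde Tx+T_*k$ for $k\in\Z^d$, where $T_*$ is an integer matrix. Let $\ca$ be a set of representatives of $\Z^d/T_*\Z^d$; then $\#\ca\le e^{db}$. Put
\[
f_w(y)=\tilde T^{-1}(y+w)\quad(w\in\ca),\qquad f_w=f_{w_1}\circ\dots\circ f_{w_n}\quad(w\in\ca^n).
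\]
For $w\in\ca^n$ the map $f_w$ contracts $\R^d$ by at least $e^{-an}$. The points $f_w(y)$ represent the points of $T^{-n}y$ once each, and distinct points of $T^{-n}y$ are at least $e^{-bn}$ apart. The sets $f_w([0,1)^d)$, $w\in\ca^n$, project to a partition of $\T^d$. Consequently, for a bounded set $B$, the sets $f_w(B)$ have bounded overlap. We fix a closed ball $B_0\supset[-2,2]^d$, centred at $0$, which every $f_w$ maps into itself.

Write $J_w(y)=|\det D_yf_w|$. Bounded distortion gives $|\log J_w(y)-\log J_w(y')|\le C|y-y'|$ and $\sum_{w\in\ca^n}J_w(y)\asymp1$.

By a \emph{weight} we mean a function $\phi(A)=\prod_{j=1}^d\|\Lambda^jA\|^{t_j}$ with all $t_j\ge0$, where $\Lambda^j$ is the exterior power. A weight is submultiplicative and is at most $1$ on contractions. Each $\varphi^s$ is a weight. Put
\[
Z_n(\phi):=\max_y\sum_{w\in\ca^n}\phi(D_yf_w),\qquad P(\phi):=\lim_{n\to\infty}\frac1n\log Z_n(\phi).
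\]
The sequence $Z_n$ is submultiplicative. Hence $Z_n\ge e^{nP(\phi)}$, and $Z_k\le e^{kP(\phi)+o(n)}$ uniformly in $k\le n$. We have $P_T(s)=P(\varphi^s)$. The stated properties of $P_T$ follow from $a\le(P_T(s)-P_T(s'))/(s'-s)\le b$.

\subsection{Upper bound for $\hdim W(T,\bg,\psi)$}
Let $E_n=\{x\in\T^d:\dist(T^nx,g_n(x))<\psi(n)\}$, so that $W(T,\bg,\psi)=\limsup E_n$. We use the iterated covering argument of \cite{Zh}.

\begin{prop}\label{p:upper}
For every expanding map, $\hdim W(T,\bg,\psi)\le s_T(\tau(\psi))$.
\end{prop}

\begin{proof}
We may assume $\tau:=\tau(\psi)>0$. Let $s_T(\tau)<s<d$, so that $P_T(s)<s\tau$.

Lift $g_n$ to $\tilde g_n\colon\R^d\to\R^d$ with $|\tilde g_n(0)|\le\sqrt d$. A point of $E_n$ is represented by $f_w(y)$, where $y\in[0,1)^d$ and $|y-\tilde g_n(f_wy)-k|<\psi(n)$ for one of boundedly many $k\in\Z^d$. For large $n$ the map $\tilde g_n\circ f_w+k$ contracts by $1/2$, so $y$ is within $2\psi(n)$ of its fixed point. Thus $E_n$ is covered by sets $f_w(B(z,2\psi(n)))$ with $|z|\le C$, boundedly many for each $w\in\ca^n$.

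Fix $N$. There is $r_N>0$ with the following property. If $u\in\ca^N$ and $B\subset B(y,r_N)$ is a ball of radius $r$, then $f_u(B)$ lies in a translate of the ellipsoid $D_yf_u(B(0,2r))$. It is therefore covered by balls of radii $r_i\le r$ with $\sum r_i^s\le C_d\,\varphi^s(D_yf_u)r^s$, where $C_d$ depends only on $d$.

Cut $w$ into blocks of length $N$ and one shorter block. Apply this covering block by block, each time discarding the balls that miss the current image of $B(z,2\psi(n))$. The remaining balls lie within $6\psi(n)$ of the image of $z$. The resulting cover of $f_w(B(z,2\psi(n)))$ has
\[
\sum r_i^s\le C\,C_d^{n/N}\psi(n)^s\prod_{\text{blocks }u}\varphi^s(Df_u),
\]
with derivatives taken along the backward orbit of $z$. This orbit approaches that of $0$ exponentially fast, so we may replace $z$ by $0$ at the cost of a constant depending on $N$. Summing over $w$ gives at most $C(C_dZ_N(\varphi^s))^{n/N}\psi(n)^s$. For large $N$ this is summable in $n$.
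\end{proof}

\subsection{A criterion for the lower bound}
We show that it is enough to work at one time $n$, with subexponential losses.

\begin{defn}
The map $T$ is \emph{$(n,s,\tau,\epsilon)$-rich} if there is $y_0\in[0,1]^d$ with the following property. For every $1$-Lipschitz map $g\colon\R^d\to\overline B(y_0,e^{-\epsilon n})$, the set
\[
F_n(g):=\bigcup_{w\in\ca^n}\big\{f_w(y):|y-g(f_wy)|\le e^{-\tau n}\big\}
\]
carries a probability measure $\nu$ with $\nu(B(x,r))\le e^{\epsilon n}r^s$ for all $x$ and $r$.
\end{defn}

Richness is preserved when $\epsilon$ increases. By weak compactness of measures, it is a closed condition on $\tilde T$. We use the following form of a lemma of Persson and Reeve \cite{PR}.

\begin{lem}[{\cite[Lemma 2.1]{Per}}]\label{l:PR}
Let $\nu_n$ be probability measures carried by open sets $E_n\subset\T^d$. Suppose that there is $C$ such that $\iint\dist(x,x')^{-t}\dif\nu_n(x)\dif\nu_n(x')\le C$ for all $n$, and
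\[
C^{-1}\lm(B)\le\liminf_n\nu_n(B)\le\limsup_n\nu_n(B)\le C\lm(B)
\]
for every ball $B$. Then $\hdim\limsup E_n\ge t$.
\end{lem}

\begin{prop}\label{p:crit}
Let $0<s<d$ and $\tau>0$. Suppose that for every $\epsilon>0$ the map $T$ is $(n,s,\tau,\epsilon)$-rich for all large $n$. Then $\hdim W(T,\bg,\psi)\ge s$ whenever $\tau(\psi)<\tau$.
\end{prop}

\begin{proof}
Let $\tau(\psi)<\tau'<\tau$, and let $n$ run through the infinitely many integers with $\psi(n)>e^{-\tau'n}$. Fix a small $\theta>0$ and put $\ell=\lfloor\theta n\rfloor$, $m=n-2\ell$ and $\epsilon=\theta^2$. Let $y_0$ be given by $(m,s,\tau,\epsilon)$-richness.

The sets $f_v(B_0)$, $v\in\ca^\ell$, have diameter at most $Ce^{-a\ell}<e^{-\epsilon m}$, and their integer translates cover $\R^d$. So some $f=f_v+k$, $k\in\Z^d$, maps $B_0$ into $B(y_0,e^{-\epsilon m})$. For $u\in\ca^\ell$, choose a lift $\tilde g_n$ with $\tilde g_n(f_uB_0)\subset B_0$. Define $g_u=f\circ\tilde g_n\circ f_u$ on $B_0$, and extend it to $\R^d$ by composing with the nearest point projection onto $B_0$. This map is $1$-Lipschitz. Let $\nu_u$ be the measure on $F_m(g_u)\subset B_0$ given by richness.

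If $x'=f_w(y)\in F_m(g_u)$ and $x=f_u(x')$, then on the torus $T^nx=T^\ell y$ and $g_n(x)=T^\ell g_u(x')$. Hence $\dist(T^nx,g_n(x))\le e^{b\ell-\tau m}<\psi(n)$ when $\theta$ is small. So the measure
\[
\tilde\nu_n=\sum_{u\in\ca^\ell}J_u(0)\,(f_u)_*\nu_u
\]
projects to a measure carried by $E_n$. Let $\nu_n$ be the normalized projection. Since $J_u(0)\asymp\lm(f_u[0,1)^d)$, these measures satisfy the condition on balls in Lemma \ref{l:PR}. For the same reason $\tilde\nu_n(B(x,r))\le Cr^d$ for $r\ge e^{-a\ell}$.

Let $r<e^{-a\ell}$. Take a maximal $r$-separated subset of $B_0\cap f_u^{-1}B(x,r)$. The balls of radius $r/2$ about its points are disjoint and lie in $2B_0\cap f_u^{-1}B(x,2r)$. Counting them by volume gives
\[
J_u(0)\,\nu_u\big(f_u^{-1}B(x,r)\big)\le Ce^{\epsilon n}r^{s-d}\,\lm\big(f_u(2B_0)\cap B(x,2r)\big).
\]
By bounded overlap, $\tilde\nu_n(B(x,r))\le Ce^{\epsilon n}r^s\le Cr^{s-2\theta/a}$. Thus the $t$-energies of $\nu_n$ are bounded for every $t<s-2\theta/a$. Apply Lemma \ref{l:PR} and let $\theta\to0$.
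\end{proof}

\subsection{Stable words}\label{s:stable}
Singular values of $D_yf_w$ need not have bounded distortion. The next lemma is our substitute. Fix a weight $\phi$, and let $t_*$ be its smallest positive exponent. Given $n$, let $y_0\in[0,1]^d$ attain the maximum in $Z_n(\phi)$. For $w\in\ca^n$ put
\[
x_i(w)=f_{w_{i+1}\dots w_n}(y_0),\qquad B_i=D_{x_i(w)}f_{w_i},\qquad \phi_w=\phi(B_1\cdots B_n)=\phi(D_{y_0}f_w).
\]
The \emph{mass} of a set of words is the sum of their $\phi_w$. We call $w$ \emph{$\epsilon$-stable} if
\begin{equation}\label{eq:stable}
\|\Lambda^j(B_1'\cdots B_k')-\Lambda^j(B_1\cdots B_k)\|\le n^{-1}\|\Lambda^j(B_1\cdots B_k)\|
\end{equation}
for all $k\le n$, all $j$ with $t_j>0$, and all matrices with $\|B_i'-B_i\|\le e^{-\epsilon n/2}$.

\begin{lem}\label{l:stable}
Let $\epsilon,p>0$, $0<\kappa\le t_*\epsilon/8$ and $N\in\N$. Let $n$ be large in terms of these data, $\phi$ and $b$. If $Z_N\le e^{N(p+\kappa)}$ and $Z_n\ge e^{np}$, then the $\epsilon$-stable words have mass at least $\frac34e^{np}$.
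\end{lem}

\begin{proof}
Cut $B_1\cdots B_k$ from the left into blocks of length $N$ and one shorter block. Let $\Pi_{j,k}$ be the product of the norms of the $j$-th exterior powers of the blocks. Summing over one block at a time gives
\[
\sum_{w\in\ca^n}\prod_j\Pi_{j,n}^{t_j}\le Ce^{n(p+\kappa)}.
\]
So the words with $\phi_w<e^{-2\kappa n}\prod_j\Pi_{j,n}^{t_j}$ have mass $o(e^{np})$.

Let $w$ be any other word and let $t_j>0$. Then $\|\Lambda^j(B_1\cdots B_n)\|\ge e^{-\epsilon n/4}\Pi_{j,n}$. Since $\|\Lambda^j(B_{k+1}\cdots B_n)\|\le C\Pi_{j,n}/\Pi_{j,k}$, it follows that $\|\Lambda^j(B_1\cdots B_k)\|\ge ce^{-\epsilon n/4}\Pi_{j,k}$ for every $k$. Passing from $B_i$ to $B_i'$ changes the exterior power of each block by a relative amount at most $Ce^{-\epsilon n/2}$. So the left side of \eqref{eq:stable} is at most $\Pi_{j,k}\big((1+Ce^{-\epsilon n/2})^n-1\big)$, and $w$ is $\epsilon$-stable.
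\end{proof}

Richness will always be verified with measures of the following form. Let $\varrho=e^{-\tau n}$, let $\cw\subset\ca^n$, and let $g$ be $1$-Lipschitz. Denote by $z_w$ the fixed point of the contraction $g\circ f_w$, and put $I_w=f_w(B(z_w,\varrho/4))$. Then $I_w\subset F_n(g)$. The measure
\begin{equation}\label{eq:nu}
\nu=\varrho^{-d}\sum_{w\in\cw}\phi_w\,(f_w)_*\big(\lm|_{B(z_w,\varrho/4)}\big)
\end{equation}
is carried by $F_n(g)$, and $\nu(\R^d)$ is a constant multiple of the mass of $\cw$. Since $z_w=g(f_wz_w)$,
\begin{equation}\label{eq:centre}
I_w\cap B(x,r)\ne\emptyset\quad\Longrightarrow\quad|z_w-g(x)|\le r+\varrho/4.
\end{equation}

\section{Proof of Theorem \ref{t:ae}}\label{s:ae}

\subsection{A volume estimate}
Stability of all exterior powers does not make a map close to a linear one on its smallest scales. It does give the same volume bounds.

\begin{lem}\label{l:flag}
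There are $\theta_d,K_d>0$ with the following property. Let $A$ be invertible and let $F\colon B(y_1,K_d\rho)\to\R^d$ be $C^1$, with $\|\Lambda^jD_yF-\Lambda^jA\|\le\theta_d\|\Lambda^jA\|$ for all $y$ and $j$. Then, for all $x$, $r$ and $0\le s\le d$,
\[
\lm\{y\in B(y_1,\rho):F(y)\in B(x,r)\}\le C\rho^{d-s}r^s/\varphi^s(A),
\]
where $C$ depends only on $d$.
\end{lem}

\begin{proof}
After orthogonal changes of coordinates, $A=\mathrm{diag}(\alpha_1,\dots,\alpha_d)$ with $\alpha_1\ge\dots\ge\alpha_d>0$. By hypothesis, $dF_1\wedge\dots\wedge dF_j$ is within $\theta_d\alpha_1\cdots\alpha_j$ of $\alpha_1\cdots\alpha_j\,dy^1\wedge\dots\wedge dy^j$. So the leading principal minor $\Delta_j$ of $DF$ is at least $\frac12\alpha_1\cdots\alpha_j$. Also, the level sets of $(F_1,\dots,F_j)$ are locally graphs of slope $O(\theta_d)$ over the last $d-j$ coordinates.

Fix $y\in B(y_1,\rho)$. The cube $Q=y+[-2\rho,2\rho]^d$ lies in the domain if $K_d$ is large. Let $L_j$ be the level set of $(F_1,\dots,F_j)$ through $y$, intersected with $Q$. We show by induction that $L_j$ is a single graph over the whole projection of $Q$ to the last $d-j$ coordinates. This is clear for $L_0=Q$.

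Assume it for $L_{j-1}$, and consider a curve in $L_{j-1}$ along which, among the free coordinates, only the $j$-th varies. On it $F_j$ has derivative $\Delta_j/\Delta_{j-1}>0$. Hence $L_j$ has at most one point over each base point. For existence, continue the local graph from $y$ along rays in the base. The first $j$ coordinates change by $O(\theta_d\rho)$, so the continuation stays in $Q$ if $\theta_d$ is small.

It follows that $(F_1,\dots,F_j,y^{j+1},\dots,y^d)$ is injective on $B(y_1,\rho)$. Its Jacobian is $\Delta_j$. This proves the estimate for $s=j$, and the case $s=0$ is trivial. Geometric means of consecutive integer cases give the rest.
\end{proof}

\subsection{Richness with high probability}
Lift all $T_\omega$ by adding the series \eqref{eq:random} to one lift of $T$. Their $C^2$ norms are uniformly bounded. Choose $b\ge1$ with $\|DT_\omega\|\le e^b$ for all $\omega$.

Fix $a>0$, $0<s<d$, $\tau>0$ and $t>0$, and let
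\begin{equation}\label{eq:phi}
\phi(A)=\varphi^s(A)\prod_{j=1}^d\|\Lambda^jA\|^t.
\end{equation}
All exponents of $\phi$ are positive, and $\phi\le\varphi^s$ on contractions. Fix also $p\ge s\tau$, $N\in\N$, and an integer $m>5b/\tau$. Put
\[
\epsilon=1/m,\qquad\kappa=\epsilon\min\{t/8,\ s\tau/2,\ 1\}.
\]
Let $\Omega_n$ be the closed set of $\omega$ for which $T_\omega$ expands by at least $e^{2a}$ and satisfies
\[
Z_N(\phi)\le e^{N(p+\kappa)},\qquad Z_n(\phi)\ge e^{np}.
\]

\begin{prop}\label{p:rich}
There is $C_0$, depending only on $d$, $R$ and $b$, such that for all large $n$
\[
\mathbb P\big\{\omega\in\Omega_n:T_\omega\text{ is not }(n,s,\tau,C_0\epsilon)\text{-rich}\big\}\le e^{-n}.
\]
\end{prop}

The proof occupies the next three subsections. Put $\ell=\lfloor n/m\rfloor$ and $\varrho=e^{-\tau n}$. Choose $j$ so that $\delta=2^{-j}$ satisfies $\frac12e^{-2b\ell}<\delta\le e^{-2b\ell}$. Then $\varrho=o(\delta^2)$.

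Condition on all parameters of levels other than $j$, and call the resulting set of $\omega$ a fibre. It is enough to prove the bound in each fibre that meets $\Omega_n$. Fix $\omega^0\in\Omega_n$ in such a fibre. From now on $y_0$, $x_i(w)$, $B_i$, $\phi_w$ and $Z_k$ refer to $T_{\omega^0}$. Note that $Z_k\le Ce^{k(p+\kappa)}$ for all $k$.

Maps in the fibre differ by at most $C\delta^2$ in $C^1$, and they expand by at least $e^a$. Consider a backward orbit coded by $w$, for any map in the fibre, that starts within $O(\delta^2)$ of some $x_i(w)$. It stays within $O(\delta^2)$ of the points $x_k(w)$, $k\le i$. The derivatives along it are within $O(\delta^2)\le e^{-\epsilon n/2}$ of the matrices $B_k$, so \eqref{eq:stable} applies to them if $w$ is stable.

\subsubsection{Selecting the words}
Call $w$ \emph{separated} if $\dist(x_k(w),x_{k'}(w))>5\sqrt d\,\delta$ on the torus whenever $0\le k<k'\le n$ and $k\le n-\ell$.

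Suppose that this fails for $k,k'$, and put $x_i=T_{\omega^0}^{i-n}y_0$ for $i>n$. Then $\dist(x_{k+i},x_{k'+i})\le Ce^{-b\ell}$ for $0\le i<\ell$. Distinct preimages of a point are at least $e^{-b}$ apart. So $w_{k+i+1}$ is determined by $x_{k+i+1}$ and $x_{k'+i}$, and therefore by the letters to its right. Thus the block $w_{k+1}\dots w_{k+\ell}$ is determined by $k$, $k'$ and the letters to its right. The words that are not separated therefore have mass at most
\[
n^2\max_kZ_kZ_{n-k-\ell}\le Cn^2e^{(n-\ell)(p+\kappa)}=o(e^{np}),
\]
because $\kappa\le\epsilon p/2$. By Lemma \ref{l:stable}, the words that are both separated and $\epsilon$-stable have mass at least $\frac12e^{np}$.

For such a word and $0\le i<m$, let $v_i(w)\in\Gamma_j$ be a point nearest to $x_{i\ell}(w)$. These $m$ points are distinct. Let $U(w)$ be the set of $v\in\Gamma_j$ within $4\delta$, in the maximum norm, of some $x_k(w)$. Then $\#U(w)\le9^d(n+1)$.

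Colour the points of $\Gamma_j$ independently: each of the colours $0,\dots,m-1$ is used with probability $1/n$, and otherwise the point is left uncoloured. Call $w$ \emph{well coloured} if each $v_i(w)$ has colour $i$ and the other points of $U(w)$ are uncoloured. This has probability at least $n^{-m}(1-m/n)^{9^d(n+1)}\ge cn^{-m}$. So we can fix a colouring for which the set $\cw$ of separated, $\epsilon$-stable, well coloured words satisfies
\begin{equation}\label{eq:mass}
\sum_{w\in\cw}\phi_w\ge cn^{-m}e^{np}.
\end{equation}

Now condition also on the uncoloured parameters. Let $S$ be the map obtained by setting the coloured ones equal to $0$, and write $\omega_v=\omega_{j,v}$. Let $w\in\cw$. By separation,
\[
T_\omega=S+\delta^{R+1}\omega_{v_i(w)}\ \text{ on }B(x_{i\ell}(w),\delta/2)\quad(0\le i<m),
\]
and $T_\omega=S$ on $B(x_k(w),\delta/2)$ for all other $k$. Hence, on $B(y_0,\delta^2)$, the branch $f^\omega_w$ of $T_\omega$ is the composition of the branches of $S$ with $m$ translations inserted. For each $i<m$ we can therefore write
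\begin{equation}\label{eq:split}
f_w^\omega(y)=F\big(G(y)-\delta^{R+1}\omega_{v_i(w)}\big).
\end{equation}
Here $F$ is the part of the composition belonging to the first $i\ell+1$ letters, and neither $F$ nor $G$ depends on any parameter of colour $i$.

\subsubsection{Estimating high moments}
For $z\in B(y_0,\delta^2/2)$, $x\in\R^d$ and $r>0$, put
\[
X_w=\phi_w\,\varrho^{-d}\lm\{y\in B(z,\varrho):f^\omega_w(y)\in B(x,r)\},\qquad X(z,x,r)=\sum_{w\in\cw}X_w.
\]
By stability, Lemma \ref{l:flag} applies to $f_w^\omega$ with $A=B_1\cdots B_n$. It gives
\begin{equation}\label{eq:one}
X_w\le C\varrho^{-s}r^s\le Ce^{np}r^s.
\end{equation}
Let $\E_i$ denote expectation over the parameters of colour $i$, the others being fixed. For each $y$, apply Lemma \ref{l:flag} to the map $F$ in \eqref{eq:split}, with $A=B_1\cdots B_{i\ell+1}$ and $\rho=2\sqrt d\,\delta^{R+1}$. This gives
\begin{equation}\label{eq:mean}
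\E_iX_w\le\frac{C\delta^{-(R+1)s}r^s\phi_w}{\varphi^s(B_1\cdots B_{i\ell+1})}\le C\delta^{-(R+1)d}\,r^s\,\phi(B_{i\ell+1}\cdots B_n).
\end{equation}

A \emph{class of depth $i$}, where $0\le i\le m$, is a maximal subset of $\cw$ on which $v_0,\dots,v_{i-1}$ are constant. The only class of depth $0$ is $\cw$. For $i\ge1$, a word in a given class of depth $i$ is determined by its last $n-(i-1)\ell$ letters. Indeed, these letters give $x_{(i-1)\ell}$. Its preimages of order $\ell$ are at least $e^{-b\ell}$ apart, so at most one of them is within $\sqrt d\,\delta$ of $v_{i-2}$. This determines the previous $\ell$ letters, and so on.

Write $X_\cc=\sum_{w\in\cc}X_w$ for a class $\cc$. A class of depth $m$ has at most $(\#\ca)^{\ell+m}$ words. In a class of depth $i<m$, each suffix of length $n-i\ell$ occurs at most $(\#\ca)^\ell$ times. By \eqref{eq:one} and \eqref{eq:mean},
\[
X_\cc\le M\ \text{ in depth }m,\qquad\E_iX_\cc\le M\ \text{ in depth }i<m,
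\]
where $M=e^{C_1\epsilon n}e^{np}r^s$ and $C_1=C_1(d,R,b)\ge2$.

Let $\cc$ have depth $i<m$. Its subclasses $\cc'$ of depth $i+1$ correspond to distinct points $v_i$ of colour $i$. So the variables $X_{\cc'}$ are independent once the other colours are fixed. Rosenthal's inequality \cite{Ros} states that, for independent $Y_k\ge0$ and $K\ge1$,
\[
\E\Big(\sum Y_k\Big)^K\le C_K\Big(\Big(\sum\E Y_k\Big)^K+\sum\E Y_k^K\Big).
\]
Hence $\E X_\cc^K\le C_K\big(M^K+\sum_{\cc'}\E X_{\cc'}^K\big)$. Iterating $m$ times, we get $\E X(z,x,r)^K\le C_{K,m}(\#\ca)^nM^K$. By Markov's inequality,
\begin{equation}\label{eq:tail}
\mathbb P\big\{X(z,x,r)>e^{\epsilon n}M\big\}\le C_{K,m}\,e^{(db-K\epsilon)n}\qquad\text{for every }K.
\end{equation}

\subsubsection{Passing to all targets}
For every $\omega$ we have $X\le CZ_n$ and $X\le C(\#\ca)^n\varrho^{-d}e^{dbn}r^d$. Since $s<d$, these bounds give $X\le CM$ when $r\ge1/4$ and when $r\le e^{-C_2n}$, for a large constant $C_2$.

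Let $z$ run through a $\varrho/4$-net of $B(y_0,\delta^2/2)$, let $r$ run through the powers of $2$ in $[e^{-C_2n},1]$, and let $x$ run through an $r$-net of a fixed large ball. There are at most $e^{Cn}$ such triples. Choose $K$ large in \eqref{eq:tail}. With probability at least $1-e^{-n}$ we obtain
\begin{equation}\label{eq:unif}
X(z,x,r)\le Ce^{(C_1+1)\epsilon n}e^{np}r^s\quad\text{for all }z\text{ in the net and all }x,r.
\end{equation}

Assume \eqref{eq:unif}, and let $g\colon\R^d\to\overline B(y_0,\delta^2/4)$ be $1$-Lipschitz. Define $\nu$ by \eqref{eq:nu}, using the branches $f_w^\omega$ and the numbers $\phi_w$. Given $B(x,r)$, choose $z$ in the net within $\varrho/4$ of $g(x)$. If $I_w$ meets $B(x,r)$, then $|z_w-z|\le r+\varrho/2$ by \eqref{eq:centre}.

If $r\le\varrho/4$, it follows that $B(z_w,\varrho/4)\subset B(z,\varrho)$. If $r>\varrho/4$, it follows that $f_w^\omega(B(z,\varrho))\subset B(x,9r)$. In both cases
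\[
\nu(B(x,r))\le X(z,x,9r).
\]
By \eqref{eq:mass} and \eqref{eq:unif}, the normalization of $\nu$ gives measure at most $e^{(C_1+2)\epsilon n}r^s$ to every ball of radius $r$. Finally, $\delta^2/4\ge e^{-5b\epsilon n}$. This proves Proposition \ref{p:rich} with $C_0=\max\{C_1+2,5b\}$. \qed

\subsection{Completing the proof of Theorem \ref{t:ae}}
By the Borel--Cantelli lemma, almost every $\omega$ has the following property. For every rational choice of $a,s,\tau,t,p,N,m$, and for all large $n$, if $\omega\in\Omega_n$ then $T_\omega$ is $(n,s,\tau,C_0/m)$-rich.

Fix such an $\omega$ with $T_\omega$ expanding, and choose $a$ accordingly. Let $\tau(\psi)<\infty$. Take rationals $\tau>\tau(\psi)$ and $0<s<s_{T_\omega}(\tau)$. Then $P_{T_\omega}(s)>s\tau$, so the weight \eqref{eq:phi} has $P(\phi)>s\tau$ for a small rational $t$. Given $m$, choose a rational $p\ge s\tau$ with $P(\phi)-\kappa<p\le P(\phi)$, and then $N$ with $Z_N\le e^{N(p+\kappa)}$. With these choices $\omega\in\Omega_n$ for every $n$.

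Since $m$ is arbitrarily large, Proposition \ref{p:crit} gives $\hdim W(T_\omega,\bg,\psi)\ge s$. Let $s\uparrow s_{T_\omega}(\tau)$ and $\tau\downarrow\tau(\psi)$, and combine with Proposition \ref{p:upper}. That proposition also settles the case $\tau(\psi)=\infty$. \qed

\medskip
At fast rates no perturbation is needed. For integer matrices this was observed in \cite{HV99}.

\begin{prop}\label{p:fast}
For every expanding map $T$, the pressure formula holds at every rate that is at least $b=\log\max\|DT\|$.
\end{prop}

\begin{proof}
Let $\tau>b$ and $0<s<s_T(\tau)$. Choose $\phi$ as in \eqref{eq:phi} with $p:=P(\phi)>s\tau$. Let $\epsilon<\tau/2$, let $\cw$ be the set of $\epsilon$-stable words, and let $g$ take values in $\overline B(y_0,e^{-2\epsilon n})$. By Lemma \ref{l:stable}, the measure \eqref{eq:nu} has total mass at least $ce^{np}$, and it has total mass at most $e^{np+o(n)}$.

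For $r\le1/4$, let $k\le n$ be maximal with $re^{bk}\le1/4$. Take two words with the same last $n-k$ letters. The map $\tilde T^k$ sends their sets $I_w$ into distinct integer translates of one set of diameter less than $1/2$. So at most one of the two sets meets $B(x,r)$.

If $k<n$, this gives $\nu(B(x,r))\le CZ_{n-k}\le e^{np+o(n)}r^{p/b}\le e^{np+o(n)}r^s$. If $k=n$, Lemma \ref{l:flag} gives $\nu(B(x,r))\le C\varrho^{-s}r^s\le Ce^{np}r^s$. Thus $T$ is $(n,s,\tau,2\epsilon)$-rich for large $n$. Propositions \ref{p:upper} and \ref{p:crit} finish the proof.
\end{proof}

\section{Proof of Theorem \ref{t:slow}}\label{s:slow}

Write $\lambda=\lambda(T)$ and $\lambda_*=\lambda_*(T)$. For $w\in\ca^n$ put
\[
A_w(y)=\big((D_yf_w)^{-1}\big)^\top,\qquad\pi_w(y)=J_w(y)h(f_wy)/h(y).
\]
Then $\sum_{w\in\ca^n}\pi_w(y)=1$ and $\pi_w\asymp J_w$. Both $A_w$ and $\pi_w$ are multiplicative along backward orbits. We use the standard spectral gap of the transfer operator \cite{Bal} in two forms. First, $\sum_{w\in\ca^n}\pi_w\cdot u\circ f_w\to\int u\dif\mu$ uniformly for continuous $u$. Second, there is $c_0>0$ such that
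\begin{equation}\label{eq:mix}
\Big|\int u\cdot v\circ T^n\dif\lm\Big|\le Ce^{-c_0n}\|u\|_{\mathrm{Lip}}\|v\|_\infty\qquad\text{if }\int v\dif\mu=0.
\end{equation}

For $0\le q\le1$ we have $\varphi^{d-q}(D_yf_w)=J_w(y)\|A_w(y)\|^q$.

\begin{lem}\label{l:deriv}
As $q\downarrow0$, we have $q\lambda\le P_T(d-q)\le q\lambda+o(q)$.
\end{lem}

\begin{proof}
The numbers $Y_n=\max_y\sum_{w\in\ca^n}\pi_w\|A_w\|^q$ are submultiplicative and comparable to $Z_n(\varphi^{d-q})$. By Jensen's inequality, $Y_n\ge\int\|DT^n\|^q\dif\mu\ge e^{qn\lambda}$. On the other hand, for each $n$,
\[
P_T(d-q)\le\frac1n\log Y_n=\frac qn\max_y\sum_{w\in\ca^n}\pi_w\log\|A_w\|+O_n(q^2).
\]
Cut $w$ into blocks of length $N$ and use the uniform convergence above. This shows that the upper limit of the coefficient of $q$ is at most $\frac1N\int\log\|DT^N\|\dif\mu$ for every $N$, and hence at most $\lambda$.
\end{proof}

\subsection{Equidistribution of small balls}
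For a matrix $M$, let $\gamma_M$ be the Gaussian probability measure on $\R^d$ with Fourier transform $\hat\gamma_M(\xi)=e^{-|M^\top\xi|^2}$. Write $\gamma_t$ for $\gamma_{tI}$. For $u\colon\T^d\to\R$ put
\[
\ce_t(u):=\int_{\T^d}u\cdot(\gamma_t*u)\dif\lm=\sum_{k\in\Z^d}e^{-|2\pi tk|^2}|\hat u(k)|^2.
\]
This is non-increasing in $t$, and $\|\gamma_t*u\|_2^2\le\ce_t(u)$.

\begin{prop}\label{p:cascade}
For every $0<\lambda'<\lambda_*$ there are $C,c_1>0$ such that
\[
\ce_{e^{-\lambda'n}}(v\circ T^n)\le Ce^{-c_1n}
\]
for all $n$ and all measurable $v$ with $|v|\le1$ and $\int v\dif\mu=0$.
\end{prop}

\begin{proof}
Fix $\lambda'<\lambda''<\lambda_*$. Choose $0<\epsilon<\lambda'$ so small that $\epsilon':=(d+2)\epsilon/c_0$ satisfies $\lambda''(1-\epsilon')>\lambda'$.

There is $N_0$ with $\sum_{w\in\ca^{N_0}}\pi_w(y)\log|A_w(y)\xi|>N_0\lambda''$ for all $y$ and all unit vectors $\xi$. Expanding in $\sigma$, we find $0<\sigma<\min\{1,\epsilon/(2\lambda')\}$ with
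\[
\max_{y,\,|\xi|=1}\sum_{w\in\ca^{N_0}}\pi_w(y)|A_w(y)\xi|^{-\sigma}<e^{-\sigma\lambda''N_0}.
\]
Iterate this and use $J_w\le C\pi_w$. For a large multiple $N$ of $N_0$ we get
\begin{equation}\label{eq:symbol}
\sum_{w\in\ca^N}J_w(y)|A_w(y)\xi|^{-\sigma}\le\theta|\xi|^{-\sigma},\qquad\theta:=e^{-\sigma\lambda''N},
\end{equation}
for all $y$ and all $\xi\ne0$.

For small $r>0$ let $\cq(u)=r^{-\sigma}\int_0^r\ce_t(u)\,t^{\sigma-1}\dif t$. We claim that, for $|u|\le1$,
\begin{equation}\label{eq:LY}
\cq(u\circ T^N)\le\theta\,\cq(u)+C\ce_r(u)+Cr^{1/2}.
\end{equation}
For a family $\vartheta=(\vartheta_y)$ of measures on $\R^d$, write $\langle u,\vartheta\rangle=\int_{\T^d}\int u(y)u(y+z)\dif\vartheta_y(z)\dif y$.

\emph{Step 1: linearization.} The image of $\gamma_t$ under $z\mapsto\tilde T^N(x+z)-\tilde T^N(x)$ is within $O(t^{1/2})$ of $\gamma_{tD_xT^N}$ in total variation. Indeed, on the image of $\{|z|\le t^{5/6}\}$ the ratio of the two densities is $\exp O(|z|+|z|^3/t^2)$, and the complement has negligible measure. Changing variables by $y=T^Nx$, we obtain $\cq(u\circ T^N)=\langle u,\vartheta\rangle+O(r^{1/2})$, where
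\[
\vartheta_y=r^{-\sigma}\sum_{w\in\ca^N}J_w(y)\int_0^r\gamma_{t(D_yf_w)^{-1}}\,t^{\sigma-1}\dif t.
\]

\emph{Step 2: comparison of Fourier transforms.} Let $H(\xi)=r^{-\sigma}\int_0^re^{-t^2|\xi|^2}t^{\sigma-1}\dif t$. Then $\hat\vartheta_y(\xi)=\sum_wJ_w(y)H(A_w(y)\xi)$. Extending the integral to $(0,\infty)$ gives a function $c_\sigma|r\xi|^{-\sigma}\ge H(\xi)$. For $|r\xi|\ge1$ this function exceeds $H(\xi)$ by at most $Ce^{-r^2|\xi|^2}$. So \eqref{eq:symbol} gives
\[
\hat\vartheta_y(\xi)\le\theta H(\xi)+Ce^{-r^2|\xi|^2}.
\]
For $|r\xi|\le1$ the same bound holds because $\hat\vartheta_y\le C$. The right side is the Fourier transform of a measure $\vartheta'$, independent of $y$, with $\langle u,\vartheta'\rangle=\theta\cq(u)+C\ce_r(u)$.

\emph{Step 3: freezing $y$.} Partition $[0,1)^d$ into equal cubes $Q$ of side comparable to $r^{1/2}$, with centres $y_Q$. The map $y\mapsto\vartheta_y$ is Lipschitz in total variation, uniformly in $r$, and $\int|z|\dif\vartheta_y\le Cr$. So on each cube we may replace $\vartheta_y$ by $\vartheta_{y_Q}$ and discard the pairs with $y+z\notin Q$, at a total cost $O(r^{1/2})$. By Plancherel's theorem,
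\[
\langle u,\vartheta\rangle=(2\pi)^{-d}\sum_Q\int\hat\vartheta_{y_Q}\,|\widehat{u\mathbf 1_Q}|^2\dif\xi+O(r^{1/2}).
\]
The same identity holds for $\vartheta'$. By Step 2, $\langle u,\vartheta\rangle\le\langle u,\vartheta'\rangle+Cr^{1/2}$, which proves \eqref{eq:LY}.

Now take $r=e^{-\epsilon n}$. For $k\ge\epsilon'n$, \eqref{eq:mix} gives
\[
\ce_r(v\circ T^k)\le\|\gamma_r*(v\circ T^k)\|_\infty\le Cr^{-d-1}e^{-c_0k}\le Cr.
\]
We always have $\cq\le1/\sigma$. Iterating \eqref{eq:LY} from time $\epsilon'n+O(1)$ to time $n$ yields
\[
\cq(v\circ T^n)\le Ce^{-\sigma\lambda''(1-\epsilon')n}+Ce^{-\epsilon n/2}.
\]
By monotonicity, $\ce_t\le t^{-\sigma}\cq$ for $t\le r$. Take $t=e^{-\lambda'n}$. By the choice of $\epsilon$ and $\sigma$, both terms remain exponentially small after multiplication by $e^{\sigma\lambda'n}$.
\end{proof}

\begin{lem}\label{l:bad}
Let $\lambda'$ and $c_1$ be as in Proposition \ref{p:cascade}. For each $n$ and $0<\varrho<1$ there is a set $Y\subset\T^d$ with $\lm(Y)\le C\varrho^{-3d}e^{-c_1n}$ such that
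\[
\lm\big(B(x,r)\cap T^{-n}B(z,2\varrho)\setminus Y\big)\le C\varrho^dr^d\qquad\text{for all }x,z\text{ and all }r\ge e^{-\lambda'n}.
\]
\end{lem}

\begin{proof}
Let $t=e^{-\lambda'n}$. Partition $\T^d$ into cubes of side comparable to $t$, and fix a $\varrho$-net with at most $C\varrho^{-d}$ points. Let $Y$ be the union of the cubes $Q$ with $\lm(Q\cap T^{-n}B(z,3\varrho))>C'\varrho^d\lm(Q)$ for some $z$ in the net. The displayed bound is then clear.

Put $v=\mathbf 1_{B(z,3\varrho)}-\mu(B(z,3\varrho))$. If the constant $C'$ is large, then $\gamma_t*(v\circ T^n)\ge\varrho^d$ on every cube selected by $z$. By Proposition \ref{p:cascade} and Chebyshev's inequality, these cubes have total volume at most $C\varrho^{-2d}e^{-c_1n}$. Now sum over the net.
\end{proof}

\subsection{Completing the proof of Theorem \ref{t:slow}}
By \eqref{eq:cond} we can choose $0<\lambda'<\lambda_*$ and $0<\zeta\le a$ with $\lambda+\zeta-\lambda'<\lambda/d$. For small $q>0$ put
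\[
s=d-q,\qquad P=P_T(s),\qquad\tau=P/s.
\]
Then $s=s_T(\tau)$. By Lemma \ref{l:deriv}, for all sufficiently small $q$,
\begin{gather}
q\lambda\le P,\qquad P_T(d-2q)\le P+q(\lambda+\zeta),\label{eq:q1}\\
q(\lambda+\zeta-\lambda')\le(1-q)\tau,\label{eq:q2}\\
\tau<a,\qquad4d\tau+qb<c_1.\label{eq:q3}
\end{gather}
We show that for such $q$ and any $0<\epsilon<\tau$, the map $T$ is $(n,s,\tau,3\epsilon)$-rich for all large $n$. As $q$ varies, $\tau$ fills an interval $(0,\tau_0)$. The theorem then follows from Propositions \ref{p:upper} and \ref{p:crit} and the continuity of $s_T$.

Use the notation of Section \ref{s:stable} with $\phi=\varphi^s$. Let $\cw$ be the set of $\epsilon$-stable words such that
\begin{equation}\label{eq:prefix}
\|(B_1\cdots B_k)^{-1}\|\le e^{k(\lambda+\zeta)+\epsilon n}\qquad\text{for all }k\le n.
\end{equation}
For a given $k$, the words violating \eqref{eq:prefix} have mass at most
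\[
e^{-q(k(\lambda+\zeta)+\epsilon n)}Z_k(\varphi^{d-2q})Z_{n-k}(\varphi^s)\le e^{nP-q\epsilon n+o(n)},
\]
by \eqref{eq:q1}. So by Lemma \ref{l:stable}, $\cw$ has mass at least $\frac12e^{nP}$.

Put $\eta=e^{-\epsilon n}$, $D=B(y_0,\eta)$ and $M_w=(D_{y_0}f_w)^{-1}$. Stability for $j=d-1$ and $j=d$, together with Cramer's rule, gives
\begin{equation}\label{eq:cramer}
\|(D_yf_w)^{-1}-M_w\|\le\tfrac12\|M_w\|\qquad(y\in D,\ w\in\cw).
\end{equation}

Let $g\colon\R^d\to\overline B(y_0,\eta/4)$ be $1$-Lipschitz, and define $\nu$ by \eqref{eq:nu}. The sets $f_w(D)\supset I_w$ project injectively to disjoint subsets of $\T^d$. On $I_w$ the density of $\nu$ is at most $C\varrho^{-d}\|M_w\|^q$. Regard the set $Y$ of Lemma \ref{l:bad} as a periodic subset of $\R^d$. Then $\nu(Y)\le C\varrho^{-4d}e^{(qb-c_1)n}\to0$ by \eqref{eq:q3}. So the restriction $\nu'$ of $\nu$ to the complement of $Y$ has total mass at least $ce^{nP}$. It remains to show that, for $B=B(x,r)$,
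\begin{equation}\label{eq:goal}
\nu'(B)\le Ce^{2\epsilon n}e^{nP}r^s.
\end{equation}
This is clear for $r>1$. We distinguish three further cases.

\emph{Case 1: $e^{-an}\le r\le1$.} Let $k=\lceil a^{-1}\log(1/r)\rceil$, and write $w=uv$ with $u\in\ca^k$. If $I_w$ meets $B$, then $f_u(B_0)\subset B(x,Cr)$. The sum of $J_u(0)$ over such $u$ is at most $Cr^d$. By \eqref{eq:prefix}, \eqref{eq:q1} and $\zeta\le a$,
\[
\nu(B)\le Cr^de^{qk(\lambda+\zeta)+\epsilon n}Z_{n-k}\le Ce^{2\epsilon n}e^{nP}r^de^{qka}\le Ce^{2\epsilon n}e^{nP}r^s.
\]

\emph{Case 2: $e^{-\lambda'n}\le r<e^{-an}$.} Here $r<\varrho$. By \eqref{eq:centre}, $T^n$ maps each $I_w\cap B$ into $B(g(x),2\varrho)$. By Lemma \ref{l:bad} and \eqref{eq:prefix} with $k=n$,
\[
\nu'(B)\le Ce^{qn(\lambda+\zeta+\epsilon)}r^d\le Ce^{\epsilon n}e^{nP}e^{qan}r^d\le Ce^{\epsilon n}e^{nP}r^s.
\]

\emph{Case 3: $r<e^{-\lambda'n}$.} Fix $w\in\cw$ and a unit vector $e_w$ with $|M_we_w|=\|M_w\|$. Cut every line parallel to $e_w$ into segments of length $\rho_w=\min\{r,\eta/(4\|M_w\|)\}$. By \eqref{eq:cramer}, a segment that meets $I_w$ lies in $f_w(D)$. Along it, the component of $f_w^{-1}$ in the direction of $M_we_w$ increases with speed at least $\|M_w\|/2$. So the segment meets $I_w$ in a set of length at most $\varrho/\|M_w\|$. By Fubini's theorem,
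\[
\lm(I_w\cap B)\le\min\Big\{1,\ \max\Big\{\frac{\varrho}{r\|M_w\|},\frac{4\varrho}{\eta}\Big\}\Big\}\,\lm\big(f_w(D)\cap B(x,2r)\big).
\]
By \eqref{eq:prefix} and \eqref{eq:q2} we have $(r\|M_w\|)^q\varrho^{1-q}\le e^{\epsilon n}$. Also $\min\{1,t\}\le t^q$ for $t>0$. So the minimum above is at most $4e^{2\epsilon n}\big(\varrho/(r\|M_w\|)\big)^q$. Multiply by the density and sum over the disjoint sets $f_w(D)$:
\[
\nu(B)\le Ce^{2\epsilon n}\varrho^{-d}(\varrho/r)^qr^d=Ce^{2\epsilon n}\varrho^{-s}r^s.
\]
Since $\varrho^{-s}=e^{nP}$, this proves \eqref{eq:goal} and the theorem. \qed

\section{Proof of Theorem \ref{t:dense}}\label{s:dense}

The invariant densities of $C^2$-close maps have a common Lipschitz bound, so by uniqueness $h$ depends continuously on $T$. Thus $\lambda$ is an infimum of continuous functions of $T$, by subadditivity, and $\lambda_*$ is a supremum of such functions, by superadditivity. Hence \eqref{eq:cond} is an open condition.

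Call a non-zero continuous subbundle $V$ of $\T^d\times\R^d$ \emph{slow} if $(D_xT)^\top V(Tx)=V(x)$ for all $x$, and
\[
\lim_{n\to\infty}\frac1n\int\log\big\|(D_xT^n)^\top|_{V(T^nx)}\big\|\dif\mu(x)<\lambda.
\]
Such a bundle is proper, and its orthogonal complement is $DT$-invariant. So the remaining assertions of Theorem \ref{t:dense} follow from Baire's theorem and Lemmas \ref{l:FK} and \ref{l:meagre} below.

\subsection{Existence of a slow bundle}
The next lemma is a continuous version of the Furstenberg--Kifer filtration \cite{FK}. We use Ruelle's perturbation theorem \cite[Theorem 4.1]{Rue} in the following form. Let $(G_n)$ be matrices, bounded together with their inverses, such that the products $G^n=G_n\cdots G_1$ have a limit $\lim((G^n)^\top G^n)^{1/2n}$. Let $c>0$. Then every sequence $(G_n')$ for which $\sup_ne^{cn}\|G_n'-G_n\|$ is small enough has such a limit too, with the same eigenvalues and multiplicities. Moreover, its Lyapunov filtration depends continuously on $(G_n')$ in this norm.

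\begin{lem}\label{l:FK}
If $\lambda_*<\lambda$, then $T$ has a slow bundle.
\end{lem}

\begin{proof}
Consider the Markov chain on $\T^d\times\mathbb P^{d-1}$ that moves $(y,\xi)$ to $(f_wy,A_w(y)\xi)$ with probability $\pi_w(y)$, for $w\in\ca$. For $\ba\in\ca^\N$ write $A^n_\ba(y)=A_{a_n\dots a_1}(y)$. By bounded distortion, the laws of $\ba$ for different starting points $y\in\R^d$ are mutually equivalent.

Start the chain at the minimizers in the definition of $\lambda_*$, and average in time. A limit of these averages is a stationary measure with mean growth rate $\lambda_*$. Applying Birkhoff's theorem to a suitable ergodic component, we find $(y_1,\xi_1)$ such that $\lim\frac1n\log|A_\ba^n(y_1)\xi_1|<\lambda$ for almost every $\ba$.

By Oseledets' theorem there is $y_2$ such that, for almost every $\ba$, the products $A^n_\ba(y_2)$ satisfy the hypothesis of Ruelle's theorem, with top exponent $\lambda$. For $y$ in a bounded set, the $n$-th factors at $y$ and at $y_2$ differ by $O(e^{-an})$. Replace a large finite number of initial factors by those at $y_2$, and apply Ruelle's theorem with $c=a/2$. The replaced factors are invertible and continuous in $y$. It follows that, for almost every $\ba$, the subspace
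\[
S_\ba(y)=\Big\{\xi:\limsup_n\tfrac1n\log|A^n_\ba(y)\xi|<\lambda\Big\}
\]
depends continuously on $y\in\R^d$.

Let $V(y)=\{\xi:\xi\in S_\ba(y)\text{ for almost every }\ba\}$. This subspace depends only on $y\in\T^d$, and $V$ has a closed graph. Since every letter has positive probability, $A_w(y)V(y)\subset V(f_wy)$. The set where $\dim V$ is maximal is therefore closed and contains all preimages of its points. Preimages are dense, so this set is $\T^d$. Thus $V$ is a continuous invariant subbundle, and it is non-zero because $\xi_1\in V(y_1)$. Its growth rate is almost surely less than $\lambda$, so it is slow by the subadditive ergodic theorem.
\end{proof}

\subsection{Slow bundles are not generic}

\begin{lem}\label{l:meagre}
The $C^R$ expanding maps that have a slow bundle form a meagre set.
\end{lem}

\begin{proof}
Let $p$ be a periodic point of period $k$, and put $G=(D_pT^k)^\top$. Call $p$ \emph{exceptional} if there is a non-zero continuous bundle $V$, with $(D_xT)^\top V(Tx)=V(x)$ for all $x$, such that the spectral radius of $G|_{V(p)}$ is less than that of $G$.

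We first show that a map with a slow bundle $V$ has an exceptional point. For large $N$ there is a Lipschitz function $\beta$ with
\[
\beta(x)\ge\frac1N\log\big\|(D_xT^N)^\top|_{V(T^Nx)}\big\|\qquad\text{and}\qquad\int\beta\dif\mu<\lambda.
\]
Kalinin \cite[Theorem 1.4]{Kal} proved the following. For a H\"older cocycle over a homeomorphism with the closing property, all Lyapunov exponents of an ergodic measure can be approximated simultaneously by those of a periodic orbit. Apply this on the natural extension of $T$ to the cocycle $DT\oplus e^{\beta-C}$, with $C>\max\beta$, so that the scalar part gives the smallest exponent. We obtain a periodic orbit whose top exponent exceeds the average of $\beta$ along it. By subadditivity, this average bounds the exponents on $V$. So the orbit is exceptional.

Periodic points persist and vary continuously with $T$, and the space of maps is separable. It is therefore enough to prove that, locally, the set of maps for which the continuation of a given $p$ is exceptional is nowhere dense. On an open and dense set, $G$ has simple eigenvalues, with distinct moduli apart from conjugate pairs. We work in this set. Then $G$ has finitely many invariant subspaces, and they vary continuously. We may assume that there are at least two moduli, since otherwise $p$ is not exceptional.

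Choose $z\in T^{-1}p$ outside the orbit of $p$. Applying the inverse branch of $T^k$ that fixes a lift of $p$, we get a backward orbit $z=z_0,z_1,\dots$ with $z_{ki}\to p$. Let $S$ be the space of $\xi$ for which $|(D_{z_i}T^i)^\top\xi|$ grows at a rate smaller than the top exponent of $p$. The matrices $(D_{z_{ki}}T^k)^\top$ converge to $G$. So the usual cone argument, applied to the gap below the top modulus of $G$, shows that $S$ is a proper subspace that depends continuously on $T$.

If $p$ is exceptional, the continuity of $V$ along $z_{ki}\to p$ gives $(D_zT)^\top V(p)=V(z)\subset S$. Hence $p$ is not exceptional provided that
\begin{equation}\label{eq:generic}
(D_zT)^\top U\not\subset S\qquad\text{for every non-zero $G$-invariant subspace }U.
\end{equation}
This condition is open. The point $z$ is not periodic, so it has a neighbourhood that avoids the orbit of $p$ and all $z_i$ with $i\ge1$. A small perturbation supported there, keeping $Tz=p$, can change $D_zT$ in any direction without changing $G$ or $S$. So \eqref{eq:generic} is also dense.
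\end{proof}

\subsection{The example in Remark \ref{r:ex}}\label{s:example}
Here $\det DT^n=10^n$ and $\|DT^n\|\asymp5^n$. So $\lambda=\log5$, and $P_T(s)=(2-s)\log5$ for $1\le s\le2$.

Suppose that $V$ is a slow bundle; it is a line field. The set where $V=\R(0,1)$ is closed and contains the preimages of its points, so it is empty or all of $\T^2$. The second case is impossible, because that bundle has exponent $\log5$. Thus $V=\R(1,-u)$ for a continuous function $u$, and invariance reads
\[
5u(Tx)=2u(x)+2\pi\varepsilon\cos2\pi x_2.
\]
Consequently $u(0)=2\pi\varepsilon\sum_{k\ge1}2^{k-1}5^{-k}\cos2\pi x_2^{(k)}$ for every backward orbit $(x^{(k)})$ of $0$. But the constant orbit and an orbit with $x_2^{(1)}=1/5$ give different values. So there is no slow bundle, and $\lambda_*=\lambda$ by Lemma \ref{l:FK}.

\end{document}
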